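\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.03in]{geometry}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\begin{document}
\title{A Sharp Arcsine Inequality for the Noise Stability of Threshold Functions and Their Degree-1 Weight in Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every linear threshold function on the Boolean cube is conjectured to have noise stability at least $\frac2\pi\arcsin\rho$, the limiting value for majority. As $\rho\to0$, this contains the conjecture of Benjamini, Kalai, and Schramm that the Fourier weight in degrees $0$ and $1$ is at least $2/\pi$.

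We prove the arcsine inequality, for all weights, thresholds and dimensions, on every product of symmetric log-concave distributions when $\rho\ge3/4$, and on the solid cube when $\rho\ge1/\sqrt5$. In the log-concave class it fails for small $\rho$. More generally, in these ranges threshold functions of degree $d$ obey Kane's Gaussian noise sensitivity bound $\frac d\pi\arccos\rho$. In every product space, including the Boolean cube, we prove a sharp comparison with the Gaussian halfspace of the same measure at each erasure rate $1/m$, with the Gaussian isoperimetric function in place of the variance. We also show that $1/2$ is the optimal lower bound on the degree-1 weight of centered halfspaces with symmetric unimodal coordinates. The two Boolean conjectures themselves are not settled here.
\end{abstract}

\section{Introduction}

Noise stability measures how well a function survives the loss of part of its input. Let $X=(X_1,\ldots,X_n)$ have independent real coordinates. Form $X'$ by keeping each coordinate with probability $\rho$ and resampling it otherwise. For a function $f$ with values in $\{-1,1\}$, put
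\[
\Stab_\rho[f]=\E f(X)f(X')=\sum_{k\ge0}\rho^k\,\W^k[f],
\qquad \W^k[f]=\sum_{|J|=k}\|f_J\|_2^2,
\]
where $f=\sum_{J\subseteq[n]}f_J$ is the Hoeffding decomposition \cite[Chapter~8]{OD}. The \emph{noise sensitivity} of $f$ is $\Prob(f(X)\ne f(X'))=(1-\Stab_\rho[f])/2$. On the Boolean cube the $\W^k$ are the Fourier weights, and the noise flips each bit with probability $\delta=(1-\rho)/2$.

A \emph{threshold function of degree $d$} is $f=\sgn p$, where $p$ is a real polynomial of degree at most $d$ and $\sgn0=1$. For $d=1$ it is a linear threshold function (LTF). For majority on many bits, the central limit theorem gives the stability $\frac2\pi\arcsin\rho$. Benjamini, Kalai, and Schramm \cite{BKS} suggested that majority is the least stable LTF. This is false in fixed dimension, and Gopi \cite{Gopi} proposed the following dimension-free form; see also \cite{KKM}.

\begin{conjecture}[Gopi]\label{conj:mls}
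Every LTF $f$ on the Boolean cube satisfies, for all $\rho\in[0,1]$,
\begin{equation}\label{eq:arcsine}
\Stab_\rho[f]\ge\frac2\pi\arcsin\rho .
\end{equation}
\end{conjecture}

Letting $\rho\to0$ leads to the conjecture $\W^{\le1}[f]:=\W^0[f]+\W^1[f]\ge2/\pi$ of \cite[Remark~3.7]{BKS}. The sharp Khintchine inequality gives $1/2$ \cite{GL}. De, Diakonikolas, and Servedio \cite{DDS} went beyond $1/2$ with a stability version of that inequality, and Fang and Wang \cite{FW} reached $0.55100929$. The best stability constant has since been found by Xie \cite{Xie}. This approach compares the first two moments of a linear form, so it is confined to the first level and depends on the distribution of the coordinates.

At the other end, Peres \cite{Peres} proved that LTFs have noise sensitivity $O(\sqrt\delta)$. As $\delta\to0$, his constant exceeds the one predicted by \eqref{eq:arcsine} by a factor $\sqrt{\pi/2}$. Blais, O'Donnell, and Wimmer \cite{BOW} extended the square-root bound to all product distributions. In degree $d$, the order $d\sqrt n$ of the average sensitivity on the cube was recently established \cite{OpenAI}. An exact constant is available for Gaussian inputs under Ornstein--Uhlenbeck noise, where Kane \cite{Kane} obtained the bound $\frac d\pi\arccos\rho$ from rotation invariance. We show that the same bound holds for resampling noise on a large class of product spaces with no rotational symmetry.

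\subsection{Our results}

\textbf{The arcsine inequality in log-concave product spaces.}
Our main result, Theorem~\ref{th:main}, states that every threshold function of degree $d$ satisfies
\begin{equation}\label{eq:main}
\Stab_\rho[f]\ge1-\frac{2d}{\pi}\arccos\rho
\end{equation}
if the coordinates are symmetric and log-concave and $\rho\ge3/4$. On the solid cube $[-1,1]^n$ it suffices that $\rho\ge1/\sqrt5$. There is no error term and no assumption on influences. For $d=1$ this is exactly \eqref{eq:arcsine}, and it is sharp for each such $\rho$. For each $d$ it is asymptotically sharp as $\rho\to1$. Four Laplace variables violate \eqref{eq:arcsine} for small $\rho$, so some restriction on $\rho$ is necessary. On the Boolean cube, we obtain \eqref{eq:arcsine} for $\rho\ge1/\sqrt5$ on average over independent weights with any nonincreasing densities.

\textbf{A Gaussian comparison in every product space.}
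Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. Let $\I=\varphi\circ\Phi^{-1}$, with $\I(0)=\I(1)=0$. Take a halfspace of probability $\mu$ in any product space, erase each coordinate with probability $1/m$, and let $M$ be the conditional probability of the halfspace given the rest. Theorem~\ref{th:entropy} gives
\[
\E\,\I(M)\le\frac{\I(\mu)}{\sqrt m}.
\]
This is sharp for every $\mu$ and every integer $m\ge1$, with equality in the limit for majority with a threshold. Conjecture~\ref{conj:mls} asks for the corresponding comparison at $\mu=1/2$, with $M(1-M)$ in place of $\I(M)$.

\textbf{Low-degree weight and Peres's inequality.}
Theorem~\ref{th:weight} shows that centered LTFs of symmetric unimodal variables have $\W^1[f]\ge1/2$, with no moment assumption, and that $1/2$ cannot be improved. It also gives $\W^{\le1}[f]\ge1/3$ for every LTF in every product space. On the Boolean cube, by-products are the bound $5/9$ and the noise sensitivity bound $\sqrt{\delta/2}$ of Theorem~\ref{th:peres}. The constant in the latter is the best one valid for all $\delta\le1/2$.

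These results fall short of Conjecture~\ref{conj:mls}, and they do not give the Boolean bound $2/\pi$.

\subsection{Organization}
Section~\ref{sec:arcsine} treats the arcsine inequality, Section~\ref{sec:comparison} the comparison in general product spaces, and Section~\ref{sec:weight} the low-degree bounds. The theorems are proved in the main text and the auxiliary statements in Appendix~\ref{app}.

\section{The arcsine inequality and its sharpness}\label{sec:arcsine}

\begin{theorem}\label{th:main}
Let $X_1,\ldots,X_n$ be independent and let $f$ be a threshold function of degree $d$. Then \eqref{eq:main} holds in each of the following cases:
\begin{enumerate}
\item[(a)] every $X_i$ has a symmetric log-concave density, and $3/4\le\rho\le1$;
\item[(b)] every $X_i$ is uniform on $[-1,1]$, and $1/\sqrt5\le\rho\le1$.
\end{enumerate}
In particular, every LTF satisfies \eqref{eq:arcsine} in these cases.
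\end{theorem}

We construct a second noise, which moves the input along an ellipse, so that Kane's count of zeros applies to it. We then show that every function is at least as stable under resampling as under this noise, with no loss in the correlation.

\subsection{A rotation noise for unimodal variables}

Let $\xi$ have a symmetric unimodal density $g$, that is, an even density which is nonincreasing on $(0,\infty)$. For $y\ge0$ with $g(y)>0$ and for $0<u<1$, define
\[
r(y,u)=\sup\{x\ge0:g(x)\ge u\,g(y)\}.
\]
Let $\zeta$ be uniform on $(0,1)$ and independent of $\xi$, and put $R=r(|\xi|,\zeta)$. The point $(\xi,\zeta g(\xi))$ is uniform under the graph of $g$. Hence, given $R$, the variable $\xi$ is uniform on $[-R,R]$.

Let $\sigma$ be uniform on the unit sphere of $\mathbb R^3$ and independent of $R$, and put
\begin{equation}\label{eq:rotation}
\xi(t)=R\,(\sigma_1\cos t+\sigma_2\sin t),\qquad t\in\mathbb R.
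\end{equation}
This process is stationary. By Archimedes' theorem $\sigma_1$ is uniform on $[-1,1]$, so $\xi(t)$ has density $g$. This passage to the sphere is a familiar device in Khintchine inequalities \cite{KK,TT}.

Fix $\rho=\cos\theta$ with $0\le\theta\le\pi/2$. Define an operator $Q$ on $L^2(g)$ by
\[
(Q\psi)(\xi(0))=\E[\psi(\xi(\theta))\mid\xi(0)].
\]
The pair $(\xi(0),\xi(\theta))$ is exchangeable and symmetric. Thus $Q$ is a self-adjoint contraction which fixes constants and preserves parity.

Let $P_\ell$ be the Legendre polynomials, normalized by $P_\ell(1)=1$, and put
\[
b_\ell(\psi)=(2\ell+1)\,\E\left(\frac12\int_{-1}^1\psi(Rv)P_\ell(v)\,dv\right)^{2}.
\]
For unit vectors $e,e'$, the addition formula gives
$\E P_k(\langle\sigma,e\rangle)P_\ell(\langle\sigma,e'\rangle)=1_{\{k=\ell\}}P_\ell(\langle e,e'\rangle)/(2\ell+1)$.
Expanding $v\mapsto\psi(Rv)$ for fixed $R$, we obtain
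\begin{equation}\label{eq:expansion}
\|\psi\|_2^2=\sum_{\ell\ge0}b_\ell(\psi),\qquad
\langle\psi,Q\psi\rangle=\sum_{\ell\ge0}P_\ell(\rho)\,b_\ell(\psi).
\end{equation}
The terms with $\ell$ even depend only on the even part of $\psi$, and those with $\ell$ odd only on its odd part. The next two lemmas control the multipliers for $\ell\ge1$ and the mass at $\ell=0$.

\begin{lemma}[Legendre estimates]\label{lem:legendre}
If $1/\sqrt5\le\rho\le1$, then $|P_\ell(\rho)|\le\rho$ for all $\ell\ge1$. If $3/4\le\rho\le1$, then $|P_\ell(\rho)|\le2\rho-1$ for all $\ell\ge2$.
\end{lemma}

See Appendix~\ref{app:legendre} for the proof.

\begin{lemma}[The radial component]\label{lem:slice}
If $g$ is log-concave and $\psi\in L^2(g)$ is even with mean zero, then $b_0(\psi)\le\frac12\|\psi\|_2^2$.
\end{lemma}

This is the one-dimensional case of the spectral gap estimate for the slice sampler, due to Natarovskii, Rudolf, and Sprungk \cite{NRS}. Appendix~\ref{app:slice} gives a proof by their contraction method, with no smoothness assumption on $g$.

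\subsection{Comparison with resampling}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show that, for each coordinate,
\begin{equation}\label{eq:domination}
|\langle\psi,Q\psi\rangle|\le\rho\,\|\psi\|_2^2
\qquad\text{whenever $\psi$ has mean zero.}
\end{equation}
Write $b_\ell=b_\ell(\psi)$. In case (b) we have $R=1$, so $b_0=0$. Then \eqref{eq:domination} follows from \eqref{eq:expansion} and Lemma~\ref{lem:legendre}.

In case (a), put $B=b_2+b_4+\cdots$ and $B'=b_1+b_3+\cdots$. The even part of $\psi$ has mean zero and squared norm $b_0+B$, so Lemma~\ref{lem:slice} gives $b_0\le B$. By Lemma~\ref{lem:legendre},
\[
|\langle\psi,Q\psi\rangle|\le b_0+(2\rho-1)B+\rho B'
=\rho\,\|\psi\|_2^2-(1-\rho)(B-b_0),
\]
which again proves \eqref{eq:domination}.

Let $X(t)$ consist of independent processes \eqref{eq:rotation}, one for each coordinate, with operators $Q_1,\ldots,Q_n$. By self-adjointness and \eqref{eq:domination}, each $Q_i$ has norm at most $\rho$ on the functions of mean zero. The Hoeffding subspace indexed by $J$ is the tensor product of these mean-zero spaces for $i\in J$ and of the constants for $i\notin J$. Hence $Q_1\otimes\cdots\otimes Q_n$ preserves this subspace and has norm at most $\rho^{|J|}$ on it. Therefore
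\begin{equation}\label{eq:compare}
\E f(X(0))f(X(\theta))\le\sum_J\rho^{|J|}\|f_J\|_2^2=\Stab_\rho[f].
\end{equation}

We finish as in \cite{Kane}. Write $f=\sgn p$. The function $t\mapsto p(X(t))$ is a trigonometric polynomial of degree at most $d$. If it vanishes identically, then $f(X(t))$ is constant. Otherwise it has at most $2d$ zeros in a period, and $f(X(t))\ne f(X(t+\theta))$ forces a zero in $[t,t+\theta]$. In both cases the set of such $t\in[0,2\pi)$ has length at most $2d\theta$. Stationarity gives
\begin{equation}\label{eq:crossing}
\Prob\bigl(f(X(0))\ne f(X(\theta))\bigr)\le\frac{d\theta}{\pi}.
\end{equation}
Thus the left side of \eqref{eq:compare} is at least $1-2d\theta/\pi$.
\end{proof}

If only the signs are perturbed, log-concavity is not needed.

\begin{corollary}[Random weights on the Boolean cube]\label{cor:random}
Let $\omega_1,\ldots,\omega_n$ be independent, with nonincreasing densities on $(0,\infty)$, and let $\deg p\le d$. For $x\in\{-1,1\}^n$, put $f_\omega(x)=\sgn p(\omega_1x_1,\ldots,\omega_nx_n)$. If $1/\sqrt5\le\rho\le1$, then
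\[
\E_\omega\Stab_\rho[f_\omega]\ge1-\frac{2d}\pi\arccos\rho.
\]
\end{corollary}

See Appendix~\ref{app:random} for the proof.

\subsection{Sharpness and the failure at small correlation}

\begin{proposition}\label{prop:sharp}
\begin{enumerate}
\item[(a)] Fix a symmetric log-concave density for the coordinates. There are threshold functions of degree $d$ whose stability tends to $(1-\frac2\pi\arccos\rho)^d$ as $n\to\infty$.
\item[(b)] If $X_1,\ldots,X_4$ have density $\frac12e^{-|x|}$ and $f=\sgn(X_1+\cdots+X_4)$, then $\W^{\le1}[f]=409/648<2/\pi$. In particular, \eqref{eq:arcsine} fails for all small $\rho>0$.
\end{enumerate}
\end{proposition}

See Appendix~\ref{app:sharp} for the proof. By part (a), for each such density and each $\rho\ge3/4$, the infimum of $\Stab_\rho$ over all LTFs is exactly $\frac2\pi\arcsin\rho$. In any fixed degree $d$, the supremum of the noise sensitivity is $(1+o(1))\frac d\pi\arccos\rho$ as $\rho\to1$.

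\section{A Gaussian comparison in every product space}\label{sec:comparison}

In this section the $X_i$ are arbitrary independent real random variables. After absorbing the weights, a halfspace has the form $A=\{X_1+\cdots+X_n\ge\tau\}$. For $K\subseteq[n]$, put
\[
M_K=\Prob(A\mid X_i,\ i\notin K),\qquad H(K)=\E\,\I(M_K).
\]
Thus $H(K)$ measures the uncertainty about $A$ when the coordinates in $K$ are erased, and $H([n])=\I(\Prob(A))$.

\begin{theorem}\label{th:entropy}
If $K$ is the disjoint union of $K_1,\ldots,K_m$, then
\begin{equation}\label{eq:super}
H(K_1)^2+\cdots+H(K_m)^2\le H(K)^2.
\end{equation}
If the random set $L$ contains each index independently with probability $1/m$, then
\begin{equation}\label{eq:entropy}
\E H(L)\le\frac{\I(\Prob(A))}{\sqrt m}.
\end{equation}
For every $\mu\in(0,1)$, equality in \eqref{eq:entropy} is approached by halfspaces on the Boolean cube with equal weights and $\Prob(A)\to\mu$.
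\end{theorem}

The proof combines the random partitions of Peres \cite{Peres} with a monotone coupling of each block sum to a Gaussian. Such a coupling also underlies Tanaka's convolution inequality \cite{Tanaka}.

\begin{proof}
First let $K=[n]$. All quantities in \eqref{eq:super} depend only on the laws of the independent block sums $\sum_{i\in K_j}X_i$. We may therefore represent these sums as $q_j(G_j)$, where the $q_j$ are nondecreasing and $G=(G_1,\ldots,G_m)$ is a standard Gaussian vector.

Given the $G_k$ with $k\ne j$, the event $A$ is an upper half-line in $G_j$, possibly empty or the whole line. Its Gaussian measure is $M_{K_j}$. The Gaussian first moment of an upper half-line of measure $s$ is $\I(s)$, so
\[
H(K_j)=\E[1_AG_j].
\]
Let $a\in\mathbb R^m$ be a unit vector. Among events of a given probability, the integral of the standard Gaussian $\langle a,G\rangle$ is largest on its upper tail. Hence
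\begin{equation}\label{eq:linear}
\sum_ja_jH(K_j)=\E[1_A\langle a,G\rangle]\le\I(\Prob(A)).
\end{equation}

For general $K$, conditioning on the coordinates outside $K$ only changes $\tau$. Apply \eqref{eq:linear} conditionally, with $a$ fixed, and take expectations. This gives $\sum_ja_jH(K_j)\le H(K)$, and maximizing over $a$ proves \eqref{eq:super}.

Now assign each index independently to one of $m$ blocks, chosen uniformly. Each block has the law of $L$. Averaging \eqref{eq:linear} with $a_j=m^{-1/2}$ proves \eqref{eq:entropy}.

Finally, let $A=\{n^{-1/2}\sum_ix_i\ge-t\}$ on the cube, where $\Phi(t)=\mu$, and put $s=1/m$. By the law of large numbers and the central limit theorem, $M_L$ converges in law to $\Phi((t+\sqrt{1-s}\,G_1)/\sqrt s)$. Therefore
\[
\E H(L)\longrightarrow
\E\,\varphi\!\left(\frac{t+\sqrt{1-s}\,G_1}{\sqrt s}\right)
=\sqrt s\,\varphi(t)=\frac{\I(\mu)}{\sqrt m}.\qedhere
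\]
\end{proof}

Uniform variables in place of Gaussians give a version for the variance.

\begin{lemma}[Variance comparison]\label{lem:variance}
Let $V_1,V_2,\ldots$ be independent and uniform on $[-1,1]$. Every LTF $f$ in every product space satisfies
\begin{align}
1-\Stab_{1-1/m}[f]&\le c_m:=\frac2m\,\E|V_1+\cdots+V_m|
\qquad(m\ge1),\label{eq:cm}\\
\sum_{k\ge2}(1-2^{1-k})\,\W^k[f]&\le\frac13.\label{eq:third}
\end{align}
\end{lemma}

See Appendix~\ref{app:variance} for the proof. The case of two blocks is closely related to Lehmann's two-sample inequality \cite{Lehmann}.

\section{Low-degree weight of LTFs and Peres's inequality}\label{sec:weight}

We begin with a standard reduction, also used in \cite{DDS,FW}.

\begin{observation}[Homogenization]\label{obs:odd}
For every LTF $f$ on the Boolean cube there is an odd LTF $h$, with one more variable, such that $\W^1[h]=\W^{\le1}[f]$ and $\Stab_\rho[h]\le\Stab_\rho[f]$ for $0\le\rho\le1$.
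\end{observation}

See Appendix~\ref{app:odd} for the proof. The next lemma takes the place of the Khintchine inequality when moments cannot be compared.

\begin{lemma}[Concave reweighting]\label{lem:concave}
Let $U$ be an odd function which is nondecreasing and concave on $[0,\infty)$. Let $S=\sum_i\omega_i\epsilon_i$, where $\omega_i\ge0$ and the $\epsilon_i$ are independent uniform signs, and suppose that $S$ never vanishes. Then
\[
\E\Bigl[\sgn(S)\sum_iU(\omega_i\epsilon_i)\Bigr]\ge\E\,U(|S|).
\]
\end{lemma}

See Appendix~\ref{app:concave} for the proof.

\begin{theorem}\label{th:weight}
\begin{enumerate}
\item[(a)] Let $f=\sgn(X_1+\cdots+X_n)$, where the $X_i$ are independent with symmetric unimodal densities. Then $\W^1[f]\ge1/2$, and this constant is optimal.
\item[(b)] Every LTF in every product space has $\W^{\le1}[f]\ge1/3$.
\item[(c)] Every LTF on the Boolean cube has $\W^{\le1}[f]\ge5/9$.
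\end{enumerate}
\end{theorem}

\begin{proof}
For (a) we may assume $n\ge2$. Put $Z=\sum_iX_i$ and
\[
U(t)=2\Prob(Z\le t)-1,\qquad U_i(t)=2\Prob(Z-X_i\le t)-1.
\]
Symmetric unimodality is preserved by convolution (Wintner's theorem; see \cite[Chapter~1]{DJ}). Thus $U$ is odd, and concave on $[0,\infty)$. Among intervals of a given length, the law of $Z-X_i$ gives the most mass to the centered one. Hence $U_i\ge U\ge0$ on $[0,\infty)$.

We have $\E f=0$ and $\E[f\mid X_i]=U_i(X_i)$. Almost surely no signed sum of the $|X_i|$ vanishes, so Lemma~\ref{lem:concave} applies conditionally on these moduli. It gives
\[
\W^1[f]=\sum_i\E\,U_i(X_i)^2
\ge\sum_i\E\,U_i(X_i)U(X_i)
=\E\Bigl[f\sum_iU(X_i)\Bigr]\ge\E|U(Z)|.
\]
The last expectation equals $1/2$, since $U(Z)$ is uniform on $[-1,1]$.

For optimality, give each $X_i$ the density proportional to $\min\{1,1/|x|\}$ on $[-T,T]$. Let $h$ be the sign of the coordinate of largest modulus, and let $F$ be the distribution function of $|X_1|$. Then $\E[h\mid X_i]=\sgn(X_i)F(|X_i|)^{n-1}$, so $\W^1[h]=n/(2n-1)$. As $T\to\infty$, the variables $\log|X_i|/\log T$ converge in law to independent uniform variables on $[0,1]$. The largest modulus therefore exceeds the sum of the others with probability tending to one. Thus $\|f-h\|_2\to0$ and $\W^1[f]\to n/(2n-1)$. Now let $n\to\infty$.

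For (b), every coefficient in \eqref{eq:third} is at least $1/2$, so $1-\W^{\le1}[f]\le2/3$. For (c), we may take $f$ odd by Observation~\ref{obs:odd}. Only terms with $k\ge3$ then occur in \eqref{eq:third}, and their coefficients are at least $3/4$. Hence $1-\W^1[f]\le4/9$.
\end{proof}

Part (a) shows that the constant $2/\pi$ cannot hold in general product spaces. It suggests the following replacement.

\begin{conjecture}\label{conj:half}
Every LTF in every product space satisfies $\W^{\le1}[f]\ge1/2$.
\end{conjecture}

We finish with a bound for the Boolean cube at all noise rates.

\begin{theorem}\label{th:peres}
Every LTF $f$ on the Boolean cube satisfies
\[
\Stab_\rho[f]\ge1-\sqrt{1-\rho}\qquad(0\le\rho\le1).
\]
Equivalently, its noise sensitivity at flip probability $\delta\le1/2$ is at most $\sqrt{\delta/2}$. No smaller multiple of $\sqrt\delta$ is valid on this whole range.
\end{theorem}

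\begin{proof}
Optimality follows from any balanced LTF at $\delta=1/2$. For the inequality, we may take $f$ odd and $0<\rho<1$. Write $1-\sqrt{1-\rho}=\rho\,\kappa(\rho)$, where $\kappa(\rho)=1/(1+\sqrt{1-\rho})$. Since $c_2=2/3$, \eqref{eq:cm} gives $\Stab_{1/2}[f]\ge1/3$.

Suppose first that $\rho\le1/2$, and put $q=\log_2(1/\rho)\ge1$. Let $\Lambda$ be the increasing affine function which agrees with $t^q$ at $t=1/8$ and $t=1/2$. For odd $k$, the point $2^{-k}$ lies outside $(1/8,1/2)$, so convexity gives $\rho^k\ge\Lambda(2^{-k})$. Therefore
\[
\Stab_\rho[f]\ge\Lambda(\Stab_{1/2}[f])\ge\Lambda(1/3)=\frac{5\rho+4\rho^3}{9}.
\]
The function $\kappa$ has positive Taylor coefficients and so is convex. As $\kappa(0)=1/2$ and $\kappa(1/2)<3/5$, we have $\kappa(\rho)\le1/2+\rho/5$. This case now follows from
\[
\frac{5+4\rho^2}{9}-\frac12-\frac\rho5=\frac{40\rho^2-18\rho+5}{90}>0.
\]

If $1/2\le\rho\le3/4$, then $\Stab_\rho[f]\ge2\rho\Stab_{1/2}[f]\ge2\rho/3\ge\rho\,\kappa(\rho)$.

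Finally let $s=1-\rho\le1/4$, and choose $m\ge4$ with $1/(m+1)\le s\le1/m$. Lata\l a and Oleszkiewicz \cite{LO} proved that $(t_j)\mapsto\E|\sum_j\sqrt{t_j}\,V_j|$ is Schur-convex; see also \cite{TT}. Thus $\sqrt m\,c_m$ is nonincreasing. Since $\E|V_1+\cdots+V_4|=14/15$, we get $\sqrt m\,c_m\le14/15$ for $m\ge4$.

The function $N(s)=1-\Stab_{1-s}[f]$ is nondecreasing and concave, and it vanishes at $0$. Hence $N(s)/s$ is nonincreasing, and \eqref{eq:cm} gives
\[
\frac{N(s)^2}{s}\le c_m\,(m+1)\,c_{m+1}
\le\left(\frac{14}{15}\right)^2\sqrt{\frac54}<1.\qedhere
\]
\end{proof}

\section{Conclusion}
At correlations at least $3/4$, the Gaussian limit is the exact worst case for LTFs in every symmetric log-concave product space, and Kane's bound holds there in every degree. For the functional $\I$, the Gaussian limit is the worst case in every product space, at every bias and every erasure rate $1/m$.

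The proof of Theorem~\ref{th:main} requires each coordinate to be a marginal of a rotation-invariant law in the plane. A random sign is not such a marginal, and this is why the method gives only Corollary~\ref{cor:random} on the Boolean cube. We have not determined the optimal ranges of $\rho$ in Theorem~\ref{th:main}, or whether $1/m$ in \eqref{eq:entropy} can be replaced by any rate below $1/2$.

\appendix
\section{Proofs of supporting results}\label{app}

\subsection{Proof of Lemma~\ref{lem:legendre}}\label{app:legendre}
We may assume $\rho<1$. Write $P_\ell=P_\ell(\rho)$ and put
\[
E_\ell=P_\ell^2+\frac{(P_{\ell+1}-\rho P_\ell)^2}{1-\rho^2}
=P_{\ell+1}^2+\frac{(\rho P_{\ell+1}-P_\ell)^2}{1-\rho^2}.
\]
The three-term recurrence reads
\[
(\ell+2)(P_{\ell+2}-\rho P_{\ell+1})=(\ell+1)(\rho P_{\ell+1}-P_\ell).
\]
It shows that $E_{\ell+1}\le E_\ell$, and hence $P_k^2\le E_\ell$ for all $k\ge\ell$. Direct computation gives
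\[
E_2=\frac{5\rho^4-2\rho^2+1}{4},\qquad
E_3=\frac{175\rho^6-165\rho^4+45\rho^2+9}{64}.
\]
The first claim follows from $P_1=\rho$ and $4(\rho^2-E_2)=(1-\rho^2)(5\rho^2-1)$.

Now let $\rho\ge3/4$. Then $P_2\ge0$ and $2\rho-1-P_2=(1-\rho)(3\rho-1)/2\ge0$. For $k\ge3$, use
\[
64\bigl[(2\rho-1)^2-E_3\bigr]
=(1-\rho)\bigl(175\rho^5+175\rho^4+10\rho^3+10\rho^2-201\rho+55\bigr).
\]
The last factor exceeds $10$ at $\rho=3/4$. Its derivative on $[3/4,1]$ is at least $700(3/4)^3-201>0$. Thus $E_3\le(2\rho-1)^2$. \qed

\subsection{Proof of Lemma~\ref{lem:slice}}\label{app:slice}
Regard even functions as functions of $Y=|\xi|$, defined on the interval $\{y\ge0:g(y)>0\}$. Put
\[
(\mathcal K\psi)(y)=\int_0^1\!\!\int_0^1\psi\bigl(v\,r(y,u)\bigr)\,dv\,du.
\]
Then $(\mathcal K\psi)(Y)=\E[\E[\psi(Y)\mid R]\mid Y]$. Thus $\mathcal K$ is self-adjoint and positive semidefinite, it preserves means, and $b_0(\psi)=\langle\psi,\mathcal K\psi\rangle$.

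Let $y<y'$. Monotonicity of $g$ gives $r(y,u)\le r(y',u)$. Log-concavity gives $g(y+h)/g(y)\ge g(y'+h)/g(y')$ for $h\ge0$, whence $r(y',u)-y'\le r(y,u)-y$. So $r(\cdot,u)$ is $1$-Lipschitz. Since $\int_0^1v\,dv=1/2$, it follows that $\operatorname{Lip}(\mathcal K\psi)\le\frac12\operatorname{Lip}(\psi)$.

Let $\psi$ be Lipschitz, with mean zero and norm one. Jensen's inequality for the spectral measure of $\psi$ gives
\[
\langle\psi,\mathcal K\psi\rangle^k\le\langle\psi,\mathcal K^k\psi\rangle
\le\|\mathcal K^k\psi\|_2\le2^{-k}\operatorname{Lip}(\psi)\sqrt{\Var Y}.
\]
The variance is finite because $g$ is log-concave. Taking $k$th roots and letting $k\to\infty$ gives $b_0(\psi)\le1/2$. The general case follows because Lipschitz functions are dense in $L^2$. \qed

\subsection{Proof of Corollary~\ref{cor:random}}\label{app:random}
For uniform $x$, the variables $X_i=\omega_ix_i$ are independent with symmetric unimodal densities. Decompose $f=\sgn p$ orthogonally as $\sum_Jf^J$, where $f^J$ is odd in the coordinates in $J$ and even in the others. Then
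\[
\E_\omega\Stab_\rho[f_\omega]=\sum_J\rho^{|J|}\|f^J\|_2^2.
\]
Each $Q_i$ has norm at most $1$ on even functions. By \eqref{eq:expansion} and Lemma~\ref{lem:legendre}, it has norm at most $\rho$ on odd functions. The displayed sum is therefore at least $\E f(X(0))f(X(\theta))$. Now apply \eqref{eq:crossing}, whose proof did not use log-concavity. \qed

\subsection{Proof of Proposition~\ref{prop:sharp}}\label{app:sharp}
For (a), the normalized pair $(\sum_iX_i,\sum_iX_i')$ converges in law to a Gaussian pair with correlation $\rho$. By Sheppard's formula, the stability of $\sgn\sum_iX_i$ tends to $1-\frac2\pi\arccos\rho$. A product of $d$ such functions on disjoint blocks agrees almost surely with a threshold function of degree $d$, and its stability is the product of their stabilities.

For (b), the sum $X_2+X_3+X_4$ has density $(3+3|x|+x^2)e^{-|x|}/16$. Hence, for $x>0$,
\[
\E[f\mid X_1=x]=1-\tfrac18(8+5x+x^2)e^{-x}.
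\]
We have $\E f=0$, and therefore
\[
\W^{\le1}[f]=4\int_0^\infty\Bigl(1-\tfrac18(8+5x+x^2)e^{-x}\Bigr)^2e^{-x}\,dx
=4\left(1-\frac{11}8+\frac{1381}{2592}\right)=\frac{409}{648}.
\]
This is less than $0.632$, while $2/\pi>0.636$. Finally, $\Stab_\rho[f]\le\rho\,\W^1[f]+\rho^2$, which is less than $2\rho/\pi$ for small $\rho>0$. \qed

\subsection{Proof of Lemma~\ref{lem:variance}}\label{app:variance}
Fix a partition of $[n]$ into $K_1,\ldots,K_m$, and represent the block sums as nondecreasing functions of $V_1,\ldots,V_m$. Given the other $V_k$, we have $f=\sgn(V_j-t)$ almost surely for some $t\in[-1,1]$. The conditional variance of $f$ is then $1-t^2$, which is twice the conditional mean of $fV_j$. Hence
\begin{equation}\label{eq:blocks}
\sum_{j=1}^m\E\Var(f\mid X_i,\ i\notin K_j)=2\,\E[f\,(V_1+\cdots+V_m)].
\end{equation}
For a uniformly random partition, the left side has mean $m(1-\Stab_{1-1/m}[f])$. The right side is at most $mc_m$, which proves \eqref{eq:cm}.

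Now let $m=2$. Write the probability of the less likely value of $f$ as $y^2/2$, with $0\le y\le1$. Then $\Var f=2y^2-y^4$. The event $\{V_1+V_2>2-2y\}$ also has probability $y^2/2$, and the mean of $V_1+V_2$ on it is $2-4y/3$. By symmetry and rearrangement,
\[
\E[f\,(V_1+V_2)]\le y^2(2-4y/3).
\]
Averaging \eqref{eq:blocks} over the partition, we obtain
\[
\sum_{k\ge2}(1-2^{1-k})\W^k[f]=2\bigl(1-\Stab_{1/2}[f]\bigr)-\Var f
\le2y^2-\tfrac83y^3+y^4.
\]
The last expression has derivative $4y(1-y)^2\ge0$ and equals $1/3$ at $y=1$. \qed

\subsection{Proof of Observation~\ref{obs:odd}}\label{app:odd}
After a small change of the constant term, we can write $f(x)=\sgn(\omega_0+\omega\cdot x)$ with an affine form that does not vanish on the cube. Put $h(x_0,x)=\sgn(\omega_0x_0+\omega\cdot x)=x_0f(x_0x)$. This function is odd. Its Fourier expansion is obtained from that of $f$ by multiplying each monomial of even degree by $x_0$. Both claims follow. \qed

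\subsection{Proof of Lemma~\ref{lem:concave}}\label{app:concave}
For $z,a\ge0$ we have
\begin{equation}\label{eq:two}
U(z+a)-U(z-a)\le2U(a),\qquad U(z+a)+U(z-a)\le2U(z).
\end{equation}
For $z\ge a$, the first inequality follows from subadditivity and the second from concavity. Since $U$ is odd, exchanging $z$ and $a$ exchanges the two inequalities. This covers $z<a$.

Let $S_j=\sum_{i\le j}\omega_i\epsilon_i$. Fix $j$, put $a=\omega_j$, and define
\[
\beta(t)=\Prob(t+S-S_j>0)-\Prob(t+S-S_j<0).
\]
This function is odd and nondecreasing. Given $S_{j-1}=z$, the mean of $\sgn(S)\,[U(S_j)-U(S_{j-1})]$ is
\begin{multline*}
\frac{\beta(z+a)-\beta(z-a)}2\cdot\frac{U(z+a)-U(z-a)}2\\
+\frac{\beta(z+a)+\beta(z-a)}2\cdot\frac{U(z+a)+U(z-a)-2U(z)}2.
\end{multline*}
Both products are even in $z$, so take $z\ge0$. The two factors involving $\beta$ are then nonnegative. By \eqref{eq:two}, the second product is nonpositive and the first is at most $U(a)\,\E[\epsilon_j\sgn(S)\mid S_{j-1}=z]$. Therefore
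\[
\E\bigl[\sgn(S)\,(U(S_j)-U(S_{j-1}))\bigr]\le\E\bigl[\sgn(S)\,U(\omega_j\epsilon_j)\bigr].
\]
Summing over $j$ proves the lemma. \qed

\end{document}
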